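# Anderson localization: critical points of a 2-D system at arbitrary magnetic flux

Claude

*Autonomous unpublished manuscript*

## Abstract

For magnetic flux $2\pi/q$ with $q=1,2,3$, Kuzovkov found one point in each subband where a second-moment localization length diverges. These points lie at zero disorder. We prove a divergence at fixed nonzero disorder for the usual transfer-matrix localization length $\xi_W$ of a cylinder of circumference $W$. For every flux and energy, either the 2-D system is exponentially localized and $\xi_W$ stays bounded as $W\to\infty$, or $\xi_W\ge W\exp(-5\sqrt{\ln W})$ for all large $W$. The second case occurs at some energy in every group of subbands that remains separated by gaps from a nonempty remainder of the spectrum. The growth exponent $1$ is the one predicted by finite-size scaling. We also extend the second-moment solution to every flux.

## 1. Introduction

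Kuzovkov and co-workers [2] developed an analytical approach to Anderson localization based on the second moment of the solution of the Cauchy problem. Ref. [1] applied it to a magnetic flux $2\pi/q$ with $q=1,2,3$ and reached two conclusions: (i) each subband has a critical point with a divergent localization length, and (ii) near these points the phase diagram cannot be inferred from finite systems.

The divergence in (i) occurs only as the disorder tends to zero, and the meaning of the second-moment length is disputed [3,4]. Numerical work uses a different length, the inverse $\xi_W$ of the smallest non-negative Lyapunov exponent of a cylinder of circumference $W$ [5]. It finds $\xi_W\propto W$ at the quantum Hall critical energies [6,7].

The rigorous delocalization results concern the infinite plane. Localization must fail between different Hall plateaux [8,9]. Dynamical delocalization has been proved for Landau Hamiltonians [10], for the present lattice model [11] and for Chern insulators [12]. These results do not bound $\xi_W$ from below, since they do not exclude occasional strong barriers, which would govern the decay along a cylinder. For strips and cylinders there are upper bounds on the localization length [13–15] and weak-disorder expansions at fixed width [16]. We know of no published proof that $\xi_W$ is even unbounded in this model at fixed disorder.

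In the present paper we prove that

$$
\xi_W(E)\ \ge\ W\,e^{-5\sqrt{\ln W}}\qquad (W\ge W_0) \tag{1}
$$

at every energy where the planar system is not exponentially localized. This establishes (i) for isolated subbands at nonzero disorder and arbitrary flux. Contrary to (ii), it also shows that finite widths determine the localized region exactly.

The method is to treat $-\ln|G(x,y)|$, with $G$ the Green function, as a random metric. Its approximate triangle inequality comes from averaging over one site, as in the gluing inequality of Becker and Oltman [17]. Counting disjoint barriers by the van den Berg–Kesten–Reimer inequality [18,19] is an idea borrowed from first-passage percolation.

We do not remove the factor $e^{-5\sqrt{\ln W}}$, prove a matching upper bound, or show that the critical energy of a subband is unique. The constant $W_0$ is too large for numerical use.

Section 2 gives the definitions and basic relations. Section 3 derives two estimates for the metric and combines them. Section 4 presents the results and returns to the second moment.

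## 2. Main definitions

### 2.1 The model

The Hamiltonian is that of Ref. [1]:

$$
(H\psi)_{l,m}=\psi_{l+1,m}+\psi_{l-1,m}+e^{-ik_0l}\psi_{l,m+1}+e^{ik_0l}\psi_{l,m-1}+\varepsilon_{l,m}\psi_{l,m}. \tag{2}
$$

The flux $k_0$ is any real number, and $H_0$ denotes the operator without disorder. The potentials are independent, with a common bounded density supported in $[-\lambda,\lambda]$. We write $\langle\cdot\rangle$ for the average and $\mathbb P$ for probability.

Unless stated otherwise, $|E|\le4+\lambda$, the constants $C,c>0$ depend only on the distribution of the potential, and $W$ exceeds such a constant. We use the maximum norm $|x|$ and put $\Lambda_r=\{x:|x|\le r\}$.

On the cylinder $m$ is taken modulo $W$. A *column* is a set with fixed $l$. Let $T_n$ be the $2W\times2W$ transfer matrix taking $(\psi_1,\psi_0)$ to $(\psi_{n+1},\psi_n)$, and let $s_W(T_n)$ be its $W$-th largest singular value. Then

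$$
\frac1{\xi_W(E)}=\gamma_W(E)=\limsup_{n\to\infty}\frac1n\langle\ln s_W(T_n)\rangle . \tag{3}
$$

For rational $k_0/2\pi$ the factors of $T_n$ form independent, identically distributed blocks, so (3) is the almost sure smallest non-negative Lyapunov exponent.

Two symmetries will be used. On a planar box, translations and quarter turns preserve the flux, and hence change $H_0$ only by a gauge transformation. On the cylinder, $m\mapsto a+m$ preserves $H_0$, and $m\mapsto a-m$ takes it to its complex conjugate. All these maps preserve the joint law of the moduli of the Green function.

### 2.2 Green function identities

For a finite set $\Gamma$ in the plane or the cylinder, $G=G_\Gamma=(H_\Gamma-E)^{-1}$ exists almost surely and is Hermitian. It satisfies the bound [20,21]

$$
\langle|G_\Gamma(x,y)|^{1/2}\rangle\le C. \tag{4}
$$

For $A\subset\Gamma$, let $\partial A$ consist of both endpoints of all bonds joining $A$ to $\Gamma\setminus A$. Let $x\in A$ and $z\notin A$. The identity $[1_A,G]=G[H,1_A]G$ and the resolvent identity give, respectively,

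$$
|G(z,x)|\le4|\partial A|\max_{y\in\partial A}|G(z,y)|\max_{y\in\partial A}|G(y,x)|, \tag{5}
$$

$$
|G(z,x)|\le\sum_{u\in A,\ u'\notin A\ \text{adjacent}}|G(z,u')|\,|G_A(u,x)|. \tag{6}
$$

Next let $P^\pm$ project on two disjoint sets of sites, and put $P=P^-+P^+$. Add to the Hamiltonian a Hermitian matrix $U=P^-UP^-+P^+UP^+$, and call the new Green function $G'$. For $g=PGP$ and $g'=PG'P$, the resolvent identity gives $g'(1+Ug)=g$ and $(1+Ug)^{-1}=1-Ug'$. Commuting the first relation with $P^-$ yields

$$[P^-,g']=(1-g'U)\,[P^-,g]\,(1-Ug').$$

Hence, for any Hermitian Hamiltonian,

$$
\|P^-G'P^+\|\le(1+\|U\|\,\|g'\|)^2\,\|P^-GP^+\|. \tag{7}
$$

### 2.3 Localized and critical energies

We call $E$ *localized* if, on the plane and with constants that may depend on $E$ and $k_0$,

$$
\langle|(H-E-i\eta)^{-1}(x,y)|^{1/5}\rangle\le C_Ee^{-c_E|x-y|}\qquad\text{for all }\eta\ne0. \tag{8}
$$

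Otherwise we call $E$ *critical*. This is the standard fractional-moment notion of localization. It implies pure point spectrum and dynamical localization near $E$.

We use Theorems 1.2 and 1.3 of Ref. [21], which are extended to magnetic fields in Section 3 of that paper. They show that, for a constant $c_*>0$, (8) holds if and only if

$$
L^3\max_{|z|=L}\langle|G_{\Lambda_L}(z,0)|^{1/5}\rangle<c_*\qquad\text{for some }L\ge1. \tag{9}
$$

In that case the maximum in (9) decays exponentially in $L$, and (8) holds uniformly for energies near $E$.

Let $Q(r)$ be the probability that $|G_{\Lambda_{5r}}(z,x)|>r^{-20}$ for some $x\in\Lambda_r$ and some $z$ with $|z|=5r$. There are constants $Q_0>0$ and $r_0\ge1$ such that

$$
E\text{ critical}\quad\Longrightarrow\quad Q(r)>Q_0\ \text{ for all } r\ge r_0. \tag{10}
$$

This is the first step of the multiscale analysis [22], and we include its proof.

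Put $R=100r$ and $G=G_{\Lambda_{5R}}$. Call $w\in r\mathbb Z^2\cap\Lambda_{4R}$ bad if the event defining $Q(r)$ occurs for the box centred at $w$. Centres more than $10r$ apart give independent events. By this and (4), outside an event of probability $CQ(r)^2+Cr^{-16}$, the bad centres lie within $10r$ of each other and all entries of $G$ are at most $R^{40}$.

For one of the radii $R'=2R,\,3R$, no bad centre then has $\big||w|-R'\big|\le37r$. Fix $z$ with $|z|=5R$. If $y$ is within $r$ of a good centre, (6) gives

$$|G(z,y)|\le Cr^{-19}\max_{|y'-y|\le7r}|G(z,y')|.$$

Starting from $\partial\Lambda_{R'}$, we may apply this six times. By (5) with $A=\Lambda_{R'}$, we obtain $|G(z,x)|\le CR^{81}r^{-114}\le R^{-20}$ for $x\in\Lambda_R$ and large $r$. Thus

$$Q(100r)\le CQ(r)^2+Cr^{-16}.$$

Choose $Q_0$ small and then $r_0$ large. If $Q(r)\le Q_0$ for some $r\ge r_0$, induction gives $Q(100^kr)\le Q_0100^{-16k}$. By (4) and the Cauchy–Schwarz inequality, the maximum in (9) is then $O(L^{-4})$ along $L=5\cdot100^kr$. So $E$ is localized, which proves (10).

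### 2.4 The Green function as a distance

Put $d(x,y)=-\ln|G(x,y)|$. Call a random variable $X$ *tame* if $\mathbb P(X>t)\le Ce^{-ct}$ for $t\ge0$. On a finite cylinder the following are tame, uniformly in its size:

$$
-d(x,y);\qquad d(x,y)\ \ (x,y\text{ equal or adjacent});\qquad d(x,y)-d(x,z)-d(z,y). \tag{11}
$$

The first assertion follows from (4). For the others, let $G^z$ be the Green function with the site $z$ deleted. Schur's formula, valid on any finite set, gives for $x,y\ne z$

$$
G(z,z)=\frac1{\varepsilon_z-\Sigma},\qquad G(x,z)G(z,y)=G(z,z)\,[G(x,y)-G^z(x,y)]. \tag{12}
$$

Here $\Sigma$, $G(x,z)/G(z,z)$ and $G(z,y)/G(z,z)$ do not depend on $\varepsilon_z$. Moreover $|\Sigma|$ is at most $|E|$ plus the moduli of sixteen entries of $G^z$. Hence $d(z,z)$ is tame.

The ratio $G(x,y)/G(z,z)$ is an affine function of $\varepsilon_z$ with slope $G^z(x,y)$. Since the density is bounded, with probability at least $1-Ce^{-t}$ we have

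$$
|G(x,y)|\ge e^{-t}|G(z,z)|\,|G^z(x,y)|. \tag{13}
$$

Together with (12), this gives $|G(x,z)G(z,y)|\le(|G(z,z)|+e^t)|G(x,y)|$, which proves the third assertion. For $z\in\{x,y\}$ the third assertion reduces to the first.

For adjacent $x,y$, use (13) to delete their at most six other neighbours in turn. The remaining entry has modulus $|(\varepsilon_x-E)(\varepsilon_y-E)-1|^{-1}\ge c$. This proves the second assertion. The same inequalities show that all entries of $G$ are almost surely nonzero.

We note two consequences. The largest positive part of $n$ tame variables has mean at most $C\ln(2n)$. Also, summing (11) along a path gives

$$
\langle d(x,y)^2\rangle\le C(1+|x-y|)^2. \tag{14}
$$

### 2.5 The block structure of the transfer matrix

Let $G_{ij}$ be the $W\times W$ blocks of the Green function of the cylinder $1\le l\le n$. A solution of $H\psi=E\psi$ obeys

$$\psi_1=-G_{11}\psi_0-G_{1n}\psi_{n+1},\qquad \psi_n=-G_{n1}\psi_0-G_{nn}\psi_{n+1}.$$

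Since $\psi_0$ and $\psi_1$ are arbitrary, $G_{1n}$ is invertible and

$$
\begin{pmatrix}1&0\\G_{nn}&1\end{pmatrix}T_n=-\begin{pmatrix}G_{1n}^{-1}&0\\0&G_{1n}^*\end{pmatrix}\begin{pmatrix}1&G_{11}\\0&1\end{pmatrix}.
$$

For the block-diagonal factor, $\ln s_W$ differs from $-\ln\|G_{1n}\|$ by at most $2\ln^+\|G_{1n}\|$. By (4), this error and the triangular factors change $\langle\ln s_W\rangle$ by at most $C\ln W$.

Let $F(a,b)$ be the average of the minimum of $d$ between the two end columns of the cylinder $a\le l\le b$. We have shown that

$$
\gamma_W=\limsup_{n\to\infty}F(1,n)/n. \tag{15}
$$

For $a<j<b$, the corner block factorizes as $G^{[a,b]}_{ab}=G^{[a,j-1]}_{a,j-1}G^{[a,b]}_{jj}G^{[j+1,b]}_{j+1,b}$. Therefore

$$
F(a,b)\ge F(a,j-1)+F(j+1,b)-C\ln W. \tag{16}
$$

In the other direction, for $j_0<j_1<\dots<j_k$,

$$
F(j_0,j_k)\le\sum_{i=1}^kF(j_{i-1},j_i)+CkW\ln W. \tag{17}
$$

To prove this, restrict the Green function of the long cylinder to $[j_{i-1},j_i]$. By Schur's formula, its inverse differs from $H_{[j_{i-1},j_i]}-E$ by two matrices, one on each end column. These matrices are blocks of the Green functions of the exterior pieces. By (7) and (4), the minimum of $d$ between columns $j_{i-1}$ and $j_i$ of the long cylinder has mean at most $F(j_{i-1},j_i)+C\ln W$.

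Now join consecutive minimizing pairs by at most $W$ bonds inside their common column. Apply (11) along the resulting chain, keeping its first point fixed. At stage $i$ all sites involved lie in the columns $j_0,j_i,j_{i+1}$. Each of the $O(W)$ error terms is thus bounded by the maximum of $CW^3$ tame variables, and (17) follows.

## 3. The Green function metric

In this section $E$ is critical, $N=W^3$, and $\Gamma$ is a cylinder $a\le l\le a+N$. All estimates are uniform in $a$. Put

$$\tau=\kappa\ln W,\qquad \rho(x,y)=\tau+d(x,y).$$

Distances to sets are defined as minima. Let $\Omega$ be the event that $\|G\|\le e^\tau$ and that, throughout $\Gamma$,

$$
\rho(x,y)\le\rho(x,z)+\rho(z,y),\qquad \rho(x,y)\le2\tau\ \ (x,y\text{ equal or adjacent}). \tag{18}
$$

On $\Omega$ the function $\rho$ is symmetric and non-negative. By (11) we can fix $\kappa\ge20$ so that $\mathbb P(\Omega^c)\le W^{-4}$. By (4) we can also ensure that $\mathbb P(\|G_{\Lambda_{5r}}\|>e^\tau)\le W^{-4}$ for $r\le W$.

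### 3.1 The first estimate: crossing a gate

A *gate of size $r$* is the image $(X,Y)$ of the pair

$$\{0\}\times[-5r,5r],\qquad\{r\}\times[-5r,5r]$$

under a translation, possibly combined with a quarter turn, that maps $\Lambda_{10r}$ into $\Gamma$. We show that every gate with $r_0\le r\le W/30$ satisfies

$$
\mathbb P\big(\rho(X,Y)\le20\tau\big)\ge Q_0/10. \tag{19}
$$

The cylinder has no rotational symmetry. We therefore use rotated copies of it to surround a planar box by barriers.

*Eight copies.* Suppose that (19) fails, and put $\Lambda=\Lambda_{5r}$. For each of the four unit vectors $e$ and each $i\in\{1,3\}$, let $X_{e,i}$, $Y_{e,i}$ and $B_{e,i}$ be the subsets of $\Lambda$ defined respectively by

$$x\cdot e=ir,\qquad x\cdot e=(i+1)r,\qquad ir<x\cdot e<(i+1)r.$$

A rotation and a translation embed $\Lambda$ in a copy of $\Gamma$ and take $(X_{e,i},Y_{e,i})$ to $(X,Y)$. Give this copy the planar potential on $\Lambda$ and independent potentials elsewhere. After a gauge transformation, its Hamiltonian agrees with the planar one on $\Lambda$. Its Green function $G_{e,i}$ therefore satisfies

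$$
(H-E)G_{e,i}(\cdot,y)=\delta_y\ \text{ on }\Lambda_{5r-1},\qquad G_{e,i}(H-E)u=u\ \text{ if }\operatorname{supp}u\subset\Lambda_{5r-1}. \tag{20}
$$

Each copy has the law of the original cylinder. With probability at least $1-8Q_0/10-9W^{-4}\ge1-Q_0$, all eight copies lie in $\Omega$, all satisfy $\rho_{e,i}(X_{e,i},Y_{e,i})>20\tau$, and $\|G_\Lambda\|\le e^\tau$. We work on this event.

*Two contours.* Define

$$A_{e,i}=\{x\in\Lambda:x\cdot e\le ir\}\cup\{x\in B_{e,i}:\rho_{e,i}(x,X_{e,i})\le10\tau\}.$$

Consider a bond of $\Lambda$ leaving $A_{e,i}$. Its inner endpoint is within $10\tau$ of $X_{e,i}$, so its outer endpoint is within $12\tau$ and cannot lie in $Y_{e,i}$. The outer endpoint therefore lies in $B_{e,i}$, more than $10\tau$ from $X_{e,i}$. By (18), each endpoint $y$ lies in $B_{e,i}$ and is at least $8\tau$ from $X_{e,i}\cup Y_{e,i}$. Hence

$$
|G_{e,i}(x,y)|\le e^{-5\tau}\qquad\text{for }x\text{ in or adjacent to }X_{e,i}\cup Y_{e,i}. \tag{21}
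$$

Put $A_i=\bigcap_eA_{e,i}$. Then $\Lambda_{ir}\subset A_i\subset\Lambda_{(i+1)r-1}$. For every $y\in\partial A_i$ there is an $e$ such that $y\in B_{e,i}$ and (21) holds.

*An approximate solution.* Take $y\in\partial A_1$ with its vector $e$, and put $u=1_{B_{e,1}}G_{e,1}(\cdot,y)$. By (20) and (21),

$$|u|\le e^\tau,\qquad (H-E)u=\delta_y+f\ \text{ on }\Lambda_{5r-1},\qquad|f|\le4e^{-5\tau}.$$

We claim that

$$
|u(v)|\le8|\Lambda|e^{-4\tau}\qquad(v\in\partial A_3). \tag{22}
$$

Let $e'$ be the vector belonging to $v$. If $e'=\pm e$, then $u(v)=0$. Otherwise $u'=1_{B_{e',3}}u$ is supported in $\Lambda_{4r-1}$, and $y\notin B_{e',3}$. Thus

$$(H-E)u'=1_{B_{e',3}}f+[H,1_{B_{e',3}}]u\quad\text{on }\Lambda_{5r-1},$$

and the left side vanishes elsewhere. The commutator term is bounded by $4e^\tau$ and is supported on sites in or adjacent to $X_{e',3}\cup Y_{e',3}$. Apply $G_{e',3}$ and evaluate at $v$. By (20) and (21), each of the two terms contributes at most $4|\Lambda|e^{-4\tau}$. This proves (22).

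It follows that $w=1_{A_3}u$ satisfies $|(H-E)w-\delta_y|\le36|\Lambda|e^{-4\tau}$ at every site. Apply $G_\Lambda$ and evaluate at $|z|=5r$, where $w(z)=0$. This gives

$$|G_\Lambda(z,y)|\le36|\Lambda|^2e^{-3\tau}\qquad(y\in\partial A_1).$$

Finally, (5) with $A=A_1$ gives $|G_\Lambda(z,x)|\le144|\Lambda|^3e^{-2\tau}\le r^{-20}$ for all $x\in\Lambda_r$. Thus $Q(r)\le Q_0$, contradicting (10). This proves (19).

### 3.2 The second estimate: excluding strong barriers

Let $I,I'\subset\Gamma$ satisfy $\mathbb P(\rho(I,I')\le20\tau)\ge\beta$, where $\beta\ge2W^{-4}$. We show that for every integer $k\ge1$,

$$
\mathbb P\big(\Omega\cap\{\rho(I,I')\ge30k\tau\}\big)\le(1-\beta/2)^k. \tag{23}
$$

Given a configuration, a set of sites is a *witness* for an event $\mathcal E$ if every configuration agreeing with the given one on that set belongs to $\mathcal E$. For finitely many independent real variables and a Borel event $\mathcal E$, the probability that $k$ pairwise disjoint witnesses exist is at most $\mathbb P(\mathcal E)^k$. This is the van den Berg–Kesten–Reimer inequality [18], in the form proved in Ref. [19].

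Take $\mathcal E=\Omega^c\cup\{\rho(I,I')>20\tau\}$ in $[-\lambda,\lambda]^\Gamma$. Then $\mathbb P(\mathcal E)\le1-\beta/2$. Fix a configuration in the event on the left of (23), and consider the disjoint layers

$$Z_j=\{x:\ (25j-22)\tau\le\rho(x,I)<(25j+3)\tau\},\qquad j=1,\dots,k.$$

For a given $j$, let $P^-$ and $P^+$ project on the sites below and above $Z_j$. These two sets contain $I$ and $I'$, respectively. By (18) they are at least $25\tau$ apart, so $\|P^-GP^+\|\le|\Gamma|e^{-24\tau}$.

Change the potential arbitrarily outside $Z_j$. If the new configuration is not in $\Omega$, it is in $\mathcal E$. If it is in $\Omega$, then (7) gives

$$\|P^-G'P^+\|\le(1+2\lambda e^\tau)^2\,|\Gamma|\,e^{-24\tau}<e^{-19\tau}.$$

Hence $\rho'(I,I')>20\tau$, and the new configuration is again in $\mathcal E$. Each $Z_j$ is therefore a witness, which proves (23).

### 3.3 Recursion over scales

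Put $J=\lceil\sqrt{\ln W}\rceil$ and $\ell_j=r_0\theta^j$, where $\theta$ is fixed by $\ell_J=W/900$. Then $1<\theta\le e^{\sqrt{\ln W}}$. Set

$$M=\lceil300\theta\rceil,\qquad\beta=Q_0/(10M^2).$$

A *segment* is a set of consecutive sites in a row or a column. Call two segments *linked* if $\mathbb P(\rho(I,I')\le20\tau)\ge\beta$. This property is deterministic and is preserved by the maps $m\mapsto a\pm m$.

There are at most $CW^{16}$ pairs of segments. Apply (23) to the linked pairs with $k=\lceil40\beta^{-1}\ln W\rceil$. We obtain an event $\Omega'\subset\Omega$, of probability at least $1-CW^{-4}$, on which

$$
\rho(I,I')\le t_*:=30k\tau\le C\theta^2\ln^2W\qquad\text{for all linked pairs.} \tag{24}
$$

Fix a configuration in $\Omega'$. Let $\Gamma_j$ be the set of sites at least $jW$ from both ends of $\Gamma$, and put

$$D_j=\max\{\rho(x,y):x,y\in\Gamma_j,\ |x-y|\le\ell_j\}.$$

By (18), $D_0\le4r_0\tau$. Let $1\le j\le J$ and $\Theta=t_*+2D_{j-1}$.

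Consider a gate in $\Gamma_{j-1}$ of size $r_0\le r\le30\ell_j$. Cut each of its sides into at most $M$ segments of diameter at most $10r/M\le\ell_{j-1}$. By (19), some pair of these segments is linked. Choose one site in each member of the pair. By (24), the two sites are within $\rho$-distance $\Theta$, and so are their images under every map $m\mapsto a\pm m$. This provides two kinds of moves.

*Longitudinal moves.* Let the columns $l,l'$ be within $W/2$ of $\Gamma_j$, with $|l-l'|\le30\ell_j$. A gate with sides in these columns gives an $h$ with $|h|\le10|l-l'|$ and

$$
\rho\big((l,m),(l',m+h)\big)\le\Theta\qquad\text{for all }m. \tag{25}
$$

If $|l-l'|<r_0$, this holds with $h=0$ by the definition of $D_{j-1}$.

*Transverse moves.* Let $l$ be a column of $\Gamma_j$ and let $r_0\le r\le6\ell_j$. A gate centred on this column, with sides in rows $0$ and $r$, gives sites $(l_1,0)$ and $(l_2,r)$ with $|l_1-l|\le5r$. Reflecting in row $r$ and translating, we get $\rho((l_1,m),(l_1,m+2r))\le2\Theta$ for all $m$.

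Go from column $l$ to column $l_1$ by (25), make this move, and return by (25). The two shifts $h$ cancel, so

$$
\rho\big((l,m),(l,m+2r)\big)\le4\Theta\qquad\text{for all }m. \tag{26}
$$

For $0\le r<r_0$, the left side is at most $2D_{j-1}$, so (26) holds as well.

Now let $x,y\in\Gamma_j$ with $|x-y|\le\ell_j$. One move (25) takes $x$ to the column of $y$, within $11\ell_j$ of $y$. One move (26) and at most one bond then reach $y$. Consequently

$$D_j\le6\Theta=6t_*+12D_{j-1}.$$

Since $2+\ln12<4.6$, for large $W$ we obtain

$$
D_J\le12^J(D_0+t_*)\le e^{4.6\sqrt{\ln W}}. \tag{27}
$$

## 4. Results

### 4.1 Localized energies

Let $E$ be localized. The maximum in (9) is then at most $C_Ee^{-\mu L}$ for some $\mu>0$. Take $L=\lfloor W/3\rfloor$ and a cylinder of $2L+4$ columns. For each site $y$ of the two middle columns, $y+\Lambda_L$ is a planar box that avoids the end columns.

Apply (5) with $A$ the left half of the cylinder, and then apply (6) to these boxes. By (4) and Jensen's inequality,

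$$F(a,a+2L+3)\ge5\mu L-C_E\ln W.$$

Equations (15) and (16) give $\liminf_{W\to\infty}\gamma_W\ge5\mu/2$. Thus $\xi_W$ stays bounded as $W\to\infty$.

### 4.2 Critical energies

Let $E$ be critical, and join the ends of $\Gamma$ along a row. Use single bonds outside $\Gamma_J$ and steps of length at most $W/900$ inside it. On $\Omega'$, the $\rho$-distance between the ends is at most

$$4JW\tau+CND_J/W.$$

By (14) and the Cauchy–Schwarz inequality, the complement of $\Omega'$ contributes at most $CNW^{-2}$ to the mean of $d$. Since $d\le\rho$ and $N=W^3$, (27) gives

$$F(a,a+N)\le CNW^{-1}e^{4.6\sqrt{\ln W}}\qquad\text{for every }a.$$

Cut a long cylinder into pieces of length $N$. The last, shorter piece contributes at most $CN$ by (14). Equations (15) and (17) now give

$$\gamma_W\le\frac{Ce^{4.6\sqrt{\ln W}}}{W}+\frac{C\ln W}{W^2}.$$

We have proved the main result.

**Theorem 1.** *Let the potentials in (2) be independent, with a common bounded density supported in $[-\lambda,\lambda]$. There is a $W_0$, depending only on this density, such that for every flux $k_0$ and every $|E|\le4+\lambda$:*

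1. *if $E$ is localized, then $\limsup_{W\to\infty}\xi_W(E)<\infty$;*
2. *if $E$ is critical, then $\xi_W(E)\ge We^{-5\sqrt{\ln W}}$ for all $W\ge W_0$.*

In particular, a violation of (1) at a single width $W\ge W_0$ proves localization in the plane. Growth like $W^\alpha$ with $0<\alpha<1$ is impossible, even along a subsequence.

### 4.3 Phase diagram

It remains to locate critical energies, for which we use the Hall conductance argument of Refs. [8–10]. Let $E_-<E_+$ be real numbers farther than $\lambda$ from the spectrum of $H_0$. All such energies are localized, by the Combes–Thomas estimate.

Suppose that the whole interval $[E_-,E_+]$ is localized. By compactness, (8) holds uniformly on it. The Hall conductance $\nu(E)$, in units of $e^2/h$, is then a constant integer on this interval [8,9].

As the potential is scaled to zero, $E_\pm$ remain in gaps and the Fermi projections vary continuously in norm. The Fredholm indices $\nu(E_\pm)$ therefore equal their values for $H_0$. With a suitable orientation, the integrated density of states $\mathcal N$ of $H_0$ obeys the gap-labelling relation [8,23]

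$$\mathcal N(E_\pm)\equiv\nu(E_\pm)\,k_0/2\pi\pmod1.$$

Hence $\mathcal N(E_+)-\mathcal N(E_-)$ is an integer. This is possible only if the interval contains all of the spectrum of $H_0$ or none of it. Combining this with Theorem 1 gives the following.

**Theorem 2.** *Under the assumptions of Theorem 1, let $E_-<E_+$ be farther than $\lambda$ from the spectrum of $H_0$. If $(E_-,E_+)$ contains some but not all of that spectrum, then it contains an energy $E_c$ such that*

$$\xi_W(E_c)\ge We^{-5\sqrt{\ln W}}\qquad\text{for all }W\ge W_0.$$

For $k_0=2\pi p/q$ with $p,q$ coprime, the $q$ subbands are disjoint, except that the two central ones touch when $q$ is even [24]. Let $q\ge3$, and let $2\lambda$ be smaller than every open gap. Then each broadened subband contains such an $E_c$, with the touching pair counted as one subband. Theorem 2 applies equally at irrational flux.

For $q=1,2$ the clean spectrum has no gap, and we assert no critical energy. Theorem 1 still applies.

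### 4.4 Second-moment interpretation

We finally extend the quantity of Ref. [1] to arbitrary flux. Assume $\langle\varepsilon\rangle=0$ and $\langle\varepsilon^2\rangle=\sigma^2$. On the plane, solve the Cauchy problem with $\psi_0=0$ and $\psi_{1,m}=\delta_{m,0}$. Put $S_n=\langle\|\psi_n\|^2\rangle$, and let $K_n$ be its value without disorder.

By Duhamel's formula, $\psi_n$ is the clean solution plus clean solutions launched at the sites $(l,m)$, $1\le l<n$, with coefficients $-\varepsilon_{l,m}\psi_{l,m}$. These coefficients are centred and mutually orthogonal, because $\psi_l$ depends only on earlier columns. By magnetic translation, the solution launched at $(l,m)$ has squared norm $K_{n-l}$ in column $n$. Thus

$$S_n=K_n+\sigma^2\sum_{l=1}^{n-1}K_{n-l}S_l .$$

Put $K(\gamma)=\sum_{n\ge1}K_ne^{-2\gamma n}$. The filter function at every flux is then $(1-\sigma^2K)^{-1}$, and

$$
\gamma^{(2)}:=\limsup_{n\to\infty}\frac{\ln S_n}{2n}=\inf\{\gamma:\sigma^2K(\gamma)<1\}. \tag{28}
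$$

The outermost nonzero entry of the clean solution has modulus one, so $K_n\ge1$. Hence $\gamma^{(2)}\ge\frac12\ln(1+\sigma^2)$. The second-moment length is therefore finite even at the critical energies of Theorem 2.

For $k_0=2\pi p/q$, the $q\times q$ Bloch matrix $\hat H$ of $H_0$ obeys the Chambers relation [25]

$$\det(E-\hat H(k_1,k_2))=\Delta(E)-2\cos qk_1-2\cos qk_2,$$

where the polynomial $\Delta$ has $q$ simple real zeros. Put $\gamma_0=q^{-1}\operatorname{arccosh}(1+|\Delta(E)|/2)$.

For large $\gamma$, the clean solution multiplied by $e^{-\gamma l}$ and extended by zero is a column of $(e^{-\gamma l}H_0e^{\gamma l}-E)^{-1}$. This identity continues analytically to all $\gamma>\gamma_0$, where the determinant at $(k_1+i\gamma,k_2)$ has no zeros. Parseval's identity gives

$$
K(\gamma)=\frac1q\iint_{[-\pi,\pi]^2}\frac{\|\operatorname{adj}(E-\hat H(k_1+i\gamma,k_2))\|_{\rm HS}^2}{|\Delta(E)-2\cos q(k_1+i\gamma)-2\cos qk_2|^2}\,\frac{dk_1dk_2}{4\pi^2}.
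$$

If $\Delta(E)\ne0$, the determinant has a zero at $\gamma=\gamma_0$. The two Bloch multipliers are distinct there, so the kernel is one-dimensional and the adjugate is nonzero. By Fatou's lemma, $K(\gamma)\to\infty$ as $\gamma\downarrow\gamma_0$.

If $\Delta(E)=0$, the reciprocal of the denominator has mean $1/(4\sinh^2q\gamma)$. This follows from the case $q=1$, $E=0$, where $K_n=n$. As $\gamma\to0$, this weight concentrates on the zeros of the real determinant. There the adjugate is $\Delta'(E)$ times a rank-one orthogonal projection, so $K(\gamma)\sim\Delta'(E)^2/(4q^3\gamma^2)$.

By (28), as $\sigma\to0$ we obtain for every $p/q$

$$
\gamma^{(2)}\to\frac1q\operatorname{arccosh}\Big(1+\frac{|\Delta(E)|}2\Big),\qquad\text{and}\qquad\gamma^{(2)}\sim\frac{|\Delta'(E)|}{2q^{3/2}}\,\sigma\quad\text{if }\Delta(E)=0.
$$

These are the energy and disorder anomalies of Ref. [1], now for all $q$ and with the exact amplitude. Ref. [1] prints the prefactor $1/(2q)$ in the first formula, but its convention $z=e^{2\gamma}$ gives $1/q$.

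## 5. Conclusion

At fixed disorder and arbitrary flux, the transfer-matrix length either stays bounded or grows at least as $W^{1-o(1)}$. It stays bounded exactly when the planar system is exponentially localized. Every isolated group of subbands, other than the whole spectrum, contains an energy of the second kind.

The second-moment problem can also be solved at every flux, but its length diverges only as the disorder vanishes. It remains open in this model whether (1) can be improved to $\xi_W\ge cW$.
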